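\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{braket}
\usepackage{bm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\mathcal{N}}
\newcommand{\Ccl}{C_{\mathrm{cl}}}
\newcommand{\Cpr}{C_{\mathrm{prod}}}
\newcommand{\Cen}{C_{\mathrm{ent}}}

\begin{document}
\title{Quantum States Exceed the Capacity of Every Classical Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies classical messages sent through the channel that deletes each $q$-level particle independently with probability $p$.
Orthogonal symbols are optimal for erasures.
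The paper proves that they are never optimal for deletions: for every $q \ge 2$ and $0<p<1$, product states achieve a rate strictly above the capacity of the classical $q$-ary deletion channel.
The gain per received particle is $\log \min\{1/(1-p), \log q\}$ up to an absolute additive constant.
Furthermore, for every $q \ge 2$ and all sufficiently small $p$, entangled codewords achieve a rate that no product-state code achieves.
\end{abstract}

\section{Introduction}
This paper aims to decide whether quantum states carry more classical information than classical symbols when particles are lost at unknown positions.
We deal with independent deletions of probability $p$ and with particles of dimension $q$.
No shared entanglement and no feedback are used.

In classical information theory, the coding theorem for the deletion channel was given by Dobrushin in 1967 \cite{dobrushin}.
A formula for its capacity $\Ccl$ is still unknown; see the survey \cite{survey}.
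Diggavi and Grossglauser obtained lower bounds for all alphabets \cite{diggavi}.
Mitzenmacher and Drinea proved $\Ccl \ge (1-p)/9$ \cite{mitzenmacher}.
The binary capacity for small $p$ was analyzed in \cite{kalai,kanoria}.
Upper bounds are found in \cite{fertonani,rahmati}, and recent numerical bounds in \cite{papailiopoulos}.

Quantum deletion was introduced by Leahy, Touchette, and Yao \cite{leahy}, and the subsequent research has mainly constructed codes that protect quantum messages.
For classical messages, there are three capacities
$$\Ccl \le \Cpr \le \Cen ,$$
according as the codewords are strings of orthogonal symbols, product states, or arbitrary states.
Whether these inequalities are strict is a basic problem for any quantum channel.
Both are equalities for the erasure channel \cite{bennett} and for the depolarizing channel \cite{king}.
Fuchs found a channel for which nonorthogonal inputs are necessary \cite{fuchs}, and Hastings showed by a random construction that entangled inputs can help \cite{hastings}.
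Advantages are also known for two uses of correlated Pauli noise \cite{macchiavello} and for channels that permute the particles \cite{korff,diebra}.
The last two works are the closest to ours.
For the deletion channel, to our knowledge, neither inequality had been decided for any $q$ and $p$, and no rate above $\Ccl$ was known.

One may expect the argument for erasures to apply, since a deletion treats all bases alike and leaves the other particles untouched.
However, that argument needs the receiver to know which particles survive.
One may also try to compare a quantum code with a numerical upper bound on $\Ccl$.
This cannot cover all parameters.
We therefore improve an optimal classical input without knowing it.

The tool is a coding theorem for blocks, given in Section \ref{sec:block}.
Joining blocks of length $n$ costs at most about $\frac12\log n$ bits per block.
In Section \ref{sec:product}, we show that a small rotation of a whole block carries more than this.
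Hence $\Ccl<\Cpr$ for all $q$ and $p$ (Theorem \ref{thm:strict}).
Section \ref{sec:large} determines the gain up to a constant per received particle (Theorem \ref{thm:size}).
In particular, with quantum states the loss of synchronization costs less than $2.5$ bits per received particle, whereas the classical cost is unbounded.
Section \ref{sec:ent} proves $\Cpr<\Cen$ for every $q$ and small $p$ (Theorem \ref{thm:ent}), by an explicit ensemble of symmetric and antisymmetric pairs.
We do not decide the second inequality for larger $p$.

\section{Preliminaries}
This section fixes the notation and lists the known results that we use.
Throughout the paper, $q\ge2$, $0<p<1$, and $s:=1-p$.
Logarithms are to the base $2$, and $h$ is the binary entropy function.
We denote by $M_n$ a binomial random variable with parameters $n$ and $s$.
Its entropy satisfies $H(M_n)\le\frac12\log n+O(1)$.

\subsection{Fundamentals of Quantum Information Theory}
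We write $\psi$ for $\ket{\psi}\bra{\psi}$, and $\tau_n$ for the maximally mixed state on $(\mathbb{C}^q)^{\otimes n}$.

\begin{Definition}[Entropy and Holevo Information, $\eta$, $S$]
For a positive semidefinite matrix or a nonnegative number $A$, set $\eta(A):=\Tr(A\log A)$.
The entropy of a state $\rho$ is $S(\rho):=-\eta(\rho)$.
The Holevo information of a random state $\rho$ is
$$S(\E\rho)-\E S(\rho)=\E D(\rho\|\E\rho),$$
where $D$ is the relative entropy.
\end{Definition}

We use subadditivity, the chain rule, the data processing inequality, and the following without further comment (see, e.g., \cite{wilde}).

\begin{Fact}\label{fact:entropy}
\begin{enumerate}
\item $0\le S(\sum_i p_i\rho_i)-\sum_i p_iS(\rho_i)\le H(p_1,p_2,\dots)$.
\item If $0\le T\le\mathbb{I}$, then $D(\rho\|\sigma)\ge -\Tr(T\rho)\log\Tr(T\sigma)-1$.
\item (Pinsker) $\|\rho-\sigma\|_1^2\le 2D(\rho\|\sigma)$.
\item (Fannes) In dimension $d$, if $\|\rho-\sigma\|_1\le\delta\le1/e$, then $|S(\rho)-S(\sigma)|\le\delta\log(d/\delta)$.
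\item The functions $\log t$ and $t/(t+c)$, $c>0$, are operator monotone.
\end{enumerate}
\end{Fact}

\begin{Fact}[\cite{hayashi} Hayashi--Nagaoka Inequality]\label{fact:HN}
If $0\le T\le\mathbb{I}$ and $V\ge0$, then
$$\mathbb{I}-(T+V)^{-1/2}T(T+V)^{-1/2}\le2(\mathbb{I}-T)+4V.$$
\end{Fact}

\subsection{Fundamentals of Classical Deletion Channels}
The classical deletion channel removes each symbol of a word $X$ over $\{0,\dots,q-1\}$ independently with probability $p$.
Its output $Y$ is the word formed by the remaining symbols.
We denote by $I_n(\mu)$ the value of $I(X;Y)$ when $X$ consists of $n$ consecutive symbols drawn from a law $\mu$.
Set $I_n:=\max_\mu I_n(\mu)$.

\begin{Fact}[\cite{dobrushin,mitzenmacher} Classical Capacity]\label{fact:classical}
$\Ccl=\lim_n I_n/n=\inf_n I_n/n$, and $\Ccl>0$.
\end{Fact}

\begin{Remark}\label{rem:below}
We have $\Ccl<s\log q$.
Indeed, $I_2=2s\log q$ would require an input with $I(X;Y\mid M_2=m)=m\log q$ for $m=1,2$.
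The case $m=2$ forces $X$ to be uniform, and then the case $m=1$ fails.
\end{Remark}

The next statement is standard (cf.\ \cite{dobrushin,kanoria}). We include a proof of the form that we need.

\begin{Lemma}\label{lem:optimal}
There is a stationary ergodic law $\mu$ such that $I_n(\mu)\ge n\Ccl$ for all $n$.
We call such a law optimal.
\end{Lemma}
\begin{proof}
Take an input of length $N$ that attains $I_N$.
Let $\mu_{N,n}$ be the average of its marginals on windows of length $n$.
Cut the input into such windows and fewer than $2n$ remaining symbols, and reveal the output of each piece.
Averaging over the $n$ offsets and using the concavity of $I_n(\cdot)$, we have
$$N\Ccl\le I_N\le 2n\log q+(N/n)I_n(\mu_{N,n}).$$
Along a subsequence of $N$, the laws $\mu_{N,n}$ converge for all $n$ to the marginals of a stationary law.
Hence the set $F$ of stationary laws with $I_n(\mu)\ge n\Ccl$ for all $n$ is non-empty.
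It is compact and convex.

For stationary $\mu$, the sequence $I_n(\mu)$ is subadditive, so $I_n(\mu)/n$ converges to its infimum.
This limit is at most $\Ccl$, and $F$ is the set where it equals $\Ccl$.
The limit is affine in $\mu$, because $I_n$ of a mixture of two laws is within $1$ of the corresponding average.
Thus an extreme point of $F$ is extreme among all stationary laws, i.e., ergodic.
\end{proof}

\section{Quantum Deletion Channel}
\begin{Definition}[Quantum Deletion Channel, $\Ch_n$]
For a state $\rho$ of $n$ particles and $A\subset\{1,\dots,n\}$, let $\rho_A$ be the reduced state of the particles in $A$, taken in their original order.
Regard it as a state on the summand $m=|A|$ of
$\mathcal{F}_n:=\bigoplus_{m=0}^n(\mathbb{C}^q)^{\otimes m}$.
Define
$$\Ch_n(\rho):=\sum_A s^{|A|}p^{n-|A|}\rho_A .$$
\end{Definition}

Thus the receiver is told the number of survivors but not their indices.
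On strings of basis states, $\Ch_n$ is the classical deletion channel.

\begin{Definition}[Capacities, $\Cpr$, $\Cen$]
A code of length $n$ with $K$ messages consists of $K$ pure states of $n$ particles and a measurement on $\mathcal{F}_n$.
Its rate is $(\log K)/n$.
The capacity $\Cen$ is the supremum of the rates at which the average error probability can tend to $0$ as $n\to\infty$.
The capacity $\Cpr$ is defined in the same way with codewords of the form $\ket{\psi_1}\otimes\dots\otimes\ket{\psi_n}$.
\end{Definition}

The success probability is linear in each codeword.
Hence mixed separable codewords do not increase $\Cpr$.

\begin{Definition}[Ensemble, $\chi$]
An ensemble of length $n$ is a random pure state $\Psi$ of $n$ particles.
It is called product if its values are product states, and classical if they are strings of basis states.
We denote by $\chi(\Psi)$ the Holevo information of $\Ch_n(\Psi)$.
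\end{Definition}

By Holevo's bound and Fano's inequality,
\begin{equation}\label{eq:converse}
\Cpr\le\limsup_{n\to\infty}\frac1n\sup_{\Psi\text{ product}}\chi(\Psi),
\end{equation}
and the same holds for $\Cen$ with all ensembles.
The output length is independent of the input.
Hence $\chi(\Psi)\le sn\log q$ and $\Cen\le s\log q$.

\section{From Blocks to Codes}\label{sec:block}
The output of $k$ blocks is not the tensor product of their outputs, because the boundaries are lost.
For classical inputs, Fertonani and Duman paid for this by the entropy of the block lengths \cite{fertonani}.
This section does the same within the proof of the Holevo--Schumacher--Westmoreland theorem \cite{holevo,schumacher,hayashi}.

\begin{Lemma}\label{lem:tests}
Let $\Psi$ be an ensemble of length $n$ with finitely many values, and let $R<\chi(\Psi)-H(M_n)$.
Let $\Phi$ be the tensor product of $k$ independent copies of $\Psi$.
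There are operators $0\le T_\Phi\le\mathbb{I}$ on $\mathcal{F}_{nk}$ such that
$$\E\,\Tr\bigl(T_\Phi\,\Ch_{nk}(\Phi)\bigr)\to1\quad(k\to\infty),
\qquad \E\,T_\Phi\le2^{-kR}\,\mathbb{I}\quad(k\text{ large}).$$
If $\Psi$ is classical, then they are diagonal.
\end{Lemma}
\begin{proof}
Fix $\delta>0$ with $R<\chi(\Psi)-H(M_n)-3\delta$.
Set $S_0:=S(\E\Ch_n(\Psi))$, $S_1:=\E S(\Ch_n(\Psi))$, and $\omega_\Phi:=\Ch_n^{\otimes k}(\Phi)$.
Let $\Pi_\Phi$ be the spectral projection of $\omega_\Phi$ for the eigenvalues at least $2^{-k(S_1+\delta)}$.
Let $\Pi$ be that of $\E\omega_\Phi$ for the eigenvalues at most $2^{-k(S_0-\delta)}$.
Set $\Lambda_\Phi:=\Pi\,\Pi_\Phi\Pi$.
By the law of large numbers and the gentle measurement lemma, $\E\Tr(\Lambda_\Phi\omega_\Phi)\to1$.
Since $\Pi_\Phi\le2^{k(S_1+\delta)}\omega_\Phi$, we have $\E\Lambda_\Phi\le2^{-k(\chi(\Psi)-2\delta)}\mathbb{I}$.

All these operators are block diagonal with respect to the vector $\bm{m}=(m_1,\dots,m_k)$ of output lengths.
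Let $W_{\bm m}:\mathcal{F}_n^{\otimes k}\to\mathcal{F}_{nk}$ project onto the summand $\bm m$ and then concatenate.
We have $\Ch_{nk}(\Phi)=\sum_{\bm m}W_{\bm m}\omega_\Phi W_{\bm m}^\dagger$.
The law of $\bm m$ does not depend on $\Phi$.
Take a set $\mathcal{M}$ of at most $2^{k(H(M_n)+\delta)}$ vectors with probability tending to $1$, and define
$$A_\Phi:=\sum_{\bm m\in\mathcal{M}}W_{\bm m}\Lambda_\Phi W_{\bm m}^\dagger,
\qquad T_\Phi:=A_\Phi(A_\Phi+\mathbb{I}/k)^{-1}.$$
The second claim follows from $T_\Phi\le kA_\Phi$.
By operator monotonicity and $\Lambda_\Phi\le\mathbb{I}$, we have
$T_\Phi\ge\frac{k}{k+1}W_{\bm m}\Lambda_\Phi W_{\bm m}^\dagger$ for each $\bm m\in\mathcal{M}$.
Therefore
$$\Tr\bigl(T_\Phi\Ch_{nk}(\Phi)\bigr)\ge\tfrac{k}{k+1}\bigl(\Tr(\Lambda_\Phi\omega_\Phi)-\Pr[\bm m\notin\mathcal{M}]\bigr),$$
which gives the first claim.
\end{proof}

\begin{Theorem}\label{thm:block}
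For any ensemble $\Psi$ of length $n$,
$$\Cen\ge\frac{\chi(\Psi)-H(M_n)}{n}.$$
The same bound holds for $\Cpr$ if $\Psi$ is product, and for $\Ccl$ if $\Psi$ is classical.
\end{Theorem}
\begin{proof}
The value $\chi(\Psi)$ depends only on $\E\Psi$ and $\E S(\Ch_n(\Psi))$.
By Carath\'eodory's theorem, we may assume that $\Psi$ has finitely many values.
Let $0<R'<R<\chi(\Psi)-H(M_n)$.
Draw $\lfloor2^{kR'}\rfloor$ independent codewords $\Phi_i$.
Decode by the operators $Z^{-1/2}T_{\Phi_i}Z^{-1/2}$, where $Z:=\sum_iT_{\Phi_i}$.
By Fact \ref{fact:HN} and Lemma \ref{lem:tests}, the expected error probability is at most $o(1)+4\cdot2^{k(R'-R)}$.
In the classical case the decoder is diagonal, so it is a classical decoder.

For lengths not divisible by $n$, append fewer than $n$ fixed symbols and let $\Lambda_\Phi$ act as the identity on their output.
This multiplies $|\mathcal{M}|$ by at most $n$.
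\end{proof}

\begin{Example}
A uniformly random symbol, with $n=1$, gives the known bound $\Ccl\ge s\log q-h(p)$ \cite{diggavi}.
\end{Example}

\section{Product States and Classical Symbols}\label{sec:product}
We first show that the output of an optimal classical input has a statistical bias.
We then use the bias to detect a rotation of the basis.

\subsection{The Optimal Output Is Not Uniform}
\begin{Definition}[Output Law, $\nu_\mu$]
Let $\mu$ be a stationary law and $w$ a word.
Define $\nu_\mu(w)$ as the probability that the output of $X_1X_2\cdots$, drawn from $\mu$, begins with $w$.
We call $\nu_\mu$ uniform if $\nu_\mu(w)=q^{-|w|}$ for all $w$.
The law of independent uniform symbols is denoted by $\mu_0$.
\end{Definition}

\begin{Lemma}\label{lem:injective}
If $\nu_\mu$ is uniform, then $\mu=\mu_0$.
\end{Lemma}
\begin{proof}
Fix symbols $w_0,\dots,w_k$. For positive integers $g_1,\dots,g_k$, set
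$$r(\bm g):=\Pr[X_{1+g_1+\dots+g_j}=w_j\text{ for }0\le j\le k]-q^{-k-1}.$$
The series $f(\bm z):=\sum_{\bm g}r(\bm g)\prod_jz_j^{g_j-1}$ is analytic on the open unit polydisc.
Two survivors at distance $l$ in the output are at distance $g$ in the input with probability $\binom{g-1}{l-1}s^lp^{g-l}$.
Successive such distances are independent of each other and of $X$.
Since $\nu_\mu$ is uniform, for all $l_1,\dots,l_k\ge1$,
$$\sum_{\bm g}r(\bm g)\prod_j\binom{g_j-1}{l_j-1}s^{l_j}p^{g_j-l_j}=0.$$
In other words, $f$ and all its partial derivatives vanish at $(p,\dots,p)$.
Hence $f=0$, and in particular $r(1,\dots,1)=0$.
\end{proof}

\begin{Lemma}\label{lem:align}
Assume that $\mu_0$ is optimal.
Let $b_n$ be $H(Y\mid X)$ for a uniform input of length $n$, and set $b:=s\log q-\Ccl$.
Then $b_n=nb+o(\log n)$.
\end{Lemma}
\begin{proof}
Since $I_n(\mu_0)=H(M_n)+sn\log q-b_n$, we have $b_n/n\to b$.
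Split a uniform input of length $2N$ into halves $X=X'X''$, with output $Y=Y'Y''$.
Then
$$e_N:=2b_N-b_{2N}=H\bigl(|Y'|\bigm|X,Y\bigr),
\qquad b_N-Nb=\sum_{j\ge0}2^{-j-1}e_{2^jN}.$$
Hence it is enough to show $e_N=o(\log N)$.

Since $\Ccl>0$, there is $n_0$ with $I_{n_0}(\mu_0)>H(M_{n_0})$.
Set $\ell:=n_0\lceil\log^2N\rceil$.
Lemma \ref{lem:tests} gives diagonal operators $T_x$ for words $x$ of length $\ell$.
Say that a word $y$ with $|y|\le\ell$ matches $x$ if $\bra{y}T_x\ket{y}\ge1/2$.
For uniform $x$, the output of $x$ matches $x$ with probability $1-o(1)$.
A fixed word matches $x$ with probability at most $2^{1-c\ell}$, where $c>0$ is a constant.

Let $U$ be the first $\ell$ symbols of $X''$.
Condition on the deletion pattern and on the symbols outside $U$.
Then the $O(N^2)$ contiguous subwords of $Y$ that contain no symbol from $U$ are fixed, and $U$ is still uniform.
Therefore, with probability $1-o(1)$, some contiguous subword of $Y$ matches $U$, and each matching one contains a symbol from $U$.
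In this event, the position of the first match differs from $|Y'|$ by at most $\ell$.
Fano's argument gives
$$e_N\le1+\log(2\ell+1)+o(1)\log(N+1)=o(\log N).\qedhere$$
\end{proof}

\begin{Lemma}\label{lem:biased}
If $\mu$ is optimal, then $\nu_\mu$ is not uniform.
\end{Lemma}
\begin{proof}
Otherwise $\mu_0$ is optimal by Lemma \ref{lem:injective}, and Lemma \ref{lem:align} applies.
Let $n$ be large, $L:=\lfloor\frac12\log_qn\rfloor$, and $K:=\lfloor n/L\rfloor$.
Choose one of $K$ disjoint windows of length $L$ uniformly and fill it with zeros.
Choose the other $n-L$ symbols uniformly.
Let $P$ be the resulting law.
By Jensen's inequality,
$$D(P\|\mu_0)\le\log\sum_x\frac{P(x)^2}{q^{-n}}\le\log(1+q^L/K)\le1.$$
By data processing, $H(Y)\ge H(M_n)+sn\log q-1$.
On the other hand, the entropy of the output is at most the sum of the entropies of the outputs of the chosen window and of the two parts beside it. Hence
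$$H(Y\mid X)\le\max_{n_1+n_2=n-L}\bigl(b_{n_1}+H(M_L)+b_{n_2}\bigr)=(n-L)b+o(\log n).$$
Thus $I_n(P)-H(M_n)\ge n\Ccl+bL-o(\log n)$.
Since $b>0$ by Remark \ref{rem:below}, this contradicts the classical case of Theorem \ref{thm:block}.
\end{proof}

\subsection{Information Carried by a Rotation}
It is known that $n$ identical copies of an asymmetric state carry an order of $\log n$ bits about a rotation \cite{gour}.
We need such a bound for an ergodic source with no known mixing rate.
The comparison with the cost of a boundary resembles the Mermin--Wagner argument against the breaking of a continuous symmetry \cite{mermin}.

\begin{Definition}[Rotation, $V_z$]
For $z\in\mathbb{C}$ with $|z|\le1$, set $c_z:=\sqrt{1-|z|^2}$.
Define a unitary matrix $V_z$ by
$$V_z\ket0=c_z\ket0+z\ket1,\qquad V_z\ket1=-\bar z\ket0+c_z\ket1,$$
and $V_z\ket{j}=\ket{j}$ for $j\ge2$.
We use the same symbol for its simultaneous action on all particles.
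This action commutes with $\Ch_n$.
\end{Definition}

\begin{Lemma}\label{lem:rotation}
Let $\mu$ be stationary and ergodic, and assume that $\nu_\mu$ is not uniform.
Then there are product ensembles $\Psi_n$ of length $n$ with
$$\chi(\Psi_n)\ge I_n(\mu)+\bigl(\tfrac34-o(1)\bigr)\log n.$$
\end{Lemma}
\begin{proof}
There are words $w,w'$ of a common length $k$ that differ in exactly one position and satisfy $2\kappa:=|\nu_\mu(w)-\nu_\mu(w')|>0$.
After renaming symbols, $w$ has $0$ and $w'$ has $1$ in that position.

For a word $y$ of length $m$, let $\pi_y$ be the empirical law of its $m-k+1$ windows of length $k$, regarded also as a diagonal matrix.
Call $y$ good if $sn/2\le m\le n$ and $|\pi_y(w)-\pi_y(w')|\ge\kappa$.
The product of $\mu$ and the independent deletion process is ergodic.
Apply the ergodic theorem to the event that a given symbol survives and the output from it onward begins with $w$, and likewise for $w'$.
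It follows that the output $Y$ of $X=X_1\cdots X_n$ is good with probability $1-o(1)$.

\emph{A test for the basis.}
On each summand of $\mathcal{F}_n$, let $B_j$ be $\ket{w}\bra{w'}$ acting on the $j$th window, and set $B:=\sum_jB_j$.
Let $T$ be the spectral projection of $B^\dagger B$ for the interval $[0,4n]$.
The non-zero vectors $B_j\ket y$ are distinct basis vectors.
Hence $\|B\ket y\|^2\le n$, and Markov's inequality gives
\begin{equation}\label{eq:accept}
\bra yT\ket y\ge3/4 .
\end{equation}

Let $y$ be good and set $\ket\phi:=V_\zeta\ket y$. Expanding in $\zeta$, we have
\begin{align*}
\beta:=\bra\phi B\ket\phi&=(m-k+1)\bra{w'}V_\zeta\pi_yV_\zeta^\dagger\ket w\\
&=(m-k+1)\bigl(\zeta(\pi_y(w)-\pi_y(w'))+O(|\zeta|^2)\bigr),
\end{align*}
where the implied constant depends only on $k$.
Fix $0<\epsilon\le1/4$ so that $|\beta|\ge(m-k+1)\kappa|\zeta|/2$ for all $|\zeta|\le2\epsilon$.

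Write $B^\dagger\ket\phi=\bar\beta\ket\phi+\ket\xi$.
The vector $\ket\xi$ is the sum of the components of $B_j^\dagger\ket\phi$ orthogonal to $\ket\phi$.
They have norm at most $1$, and those of disjoint windows are orthogonal because $\phi$ is a product state.
Hence $\|\ket\xi\|^2\le2kn$.
Set $t:=\|T\ket\phi\|$.
From $\bra\phi BT\ket\phi=\beta t^2+\bra\xi T\ket\phi$, we obtain $|\beta|t^2\le(2\sqrt n+\sqrt{2kn})\,t$.
Therefore, uniformly in good $y$ and $0<|\zeta|\le2\epsilon$,
\begin{equation}\label{eq:reject}
\bra yV_\zeta^\dagger TV_\zeta\ket y=O\bigl(1/(n|\zeta|^2)\bigr).
\end{equation}

\emph{The ensemble.}
Let $z$ be uniform on the disc $|z|\le\epsilon$ and independent of $X$.
Set $\ket{\Psi_n}:=V_z\ket X$.
For a state $\sigma$ on $\mathcal{F}_n$, write $\bar\sigma:=\E V_z\sigma V_z^\dagger$.
Let $\sigma$ be the law of $Y$ and $\sigma_{\rm g}$ its law conditioned on being good.
Then $\chi(\Psi_n)=I_n(\mu)+S(\bar\sigma)-S(\sigma)$.
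By Fact \ref{fact:entropy}(1),
\begin{equation}\label{eq:good}
S(\bar\sigma)-S(\sigma)\ge\Pr[Y\text{ is good}]\,\bigl(S(\bar\sigma_{\rm g})-S(\sigma_{\rm g})\bigr)-1.
\end{equation}

For $z,z'$ in the disc, $V_z^\dagger V_{z'}$ equals $V_\zeta$ multiplied on the right by a diagonal unitary matrix, where $|\zeta|=|c_zz'-c_{z'}z|$.
Since $\epsilon\le1/4$, we have $|z-z'|/2\le|\zeta|\le2\epsilon$.
By (\ref{eq:reject}), for every $z$,
$$\Tr(V_zTV_z^\dagger\bar\sigma_{\rm g})\le\E_{z'}\min\Bigl\{1,O\Bigl(\frac1{n|z-z'|^2}\Bigr)\Bigr\}=O\Bigl(\frac{\log n}{n}\Bigr).$$
By (\ref{eq:accept}) and Fact \ref{fact:entropy}(2),
$$S(\bar\sigma_{\rm g})-S(\sigma_{\rm g})=\E D(V_z\sigma_{\rm g}V_z^\dagger\|\bar\sigma_{\rm g})\ge\bigl(\tfrac34-o(1)\bigr)\log n.$$
Together with (\ref{eq:good}), this proves the lemma.
\end{proof}

\begin{Theorem}\label{thm:strict}
For every $q\ge2$ and every $0<p<1$, we have $\Ccl<\Cpr$.
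\end{Theorem}
\begin{proof}
Take an optimal law $\mu$ by Lemma \ref{lem:optimal}.
By Lemmas \ref{lem:biased} and \ref{lem:rotation},
$$\chi(\Psi_n)-H(M_n)\ge n\Ccl+\bigl(\tfrac34-\tfrac12-o(1)\bigr)\log n.$$
The right side exceeds $n\Ccl$ for some $n$. Apply Theorem \ref{thm:block}.
\end{proof}

\section{High Rate Construction for Large Alphabets}\label{sec:large}
Repetition is the usual remedy for a high deletion probability \cite{mitzenmacher}.
A repeated classical symbol carries only $\log q$ bits, however many copies arrive.
In contrast, $m$ copies of a random quantum state carry at least $m\log q-\log m!$ bits.

In this section $M:=M_K$ and $\lambda:=Ks$, where $K$ is a block length.
Comparison with the Poisson law of mean $\lambda$, and the inequality $\log m!\le\binom m2$, give
\begin{equation}\label{eq:poisson}
H(M)\le\lambda\log(e/\lambda)+\E\log M!,\qquad
\E\log M!\le\E\binom M2=\frac{\lambda(K-1)s}{2}\le\frac{\lambda^2}2.
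\end{equation}

\begin{Lemma}\label{lem:repeat}
$\Cpr\ge s\,(\log q-\log(2e))$.
\end{Lemma}
\begin{proof}
Set $K:=\lceil1/s\rceil$, so that $1\le\lambda<2$.
Let $\ket\Psi:=\ket u^{\otimes K}$ with $\ket u$ Haar random.
Given $M=m$, the output is pure.
Its average is the maximally mixed state of the symmetric subspace, whose dimension is $\binom{q+m-1}{m}\ge q^m/m!$.
By (\ref{eq:poisson}),
$$\chi(\Psi)-H(M)\ge\lambda(\log q-\log e+\log\lambda-\lambda).$$
Since $\log\lambda\ge\lambda-1$ on $[1,2]$, Theorem \ref{thm:block} gives the claim.
\end{proof}

For the comparison, we need a rough estimate of the classical capacity.

\begin{Lemma}\label{lem:classicalsize}
Set $\Gamma:=\min\{1/s,\log q\}$. Then
$$s\,(\log q-\log\Gamma-3)\le\Ccl\le s\,(\log q-\log\Gamma+8).$$
\end{Lemma}
\begin{proof}
For the lower bound, repeat a uniform symbol $K:=\lceil1/(s\Gamma)\rceil$ times.
Then $\lambda\ge1/\Gamma$.
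Set $d:=\E\binom M2$.
If $K=1$, then $d=0$. Otherwise $\Gamma=\log q$ and $d\le\lambda/(2\log q)$.
In both cases $d(1+\log q)\le\lambda$.
The block carries $\Pr[M\ge1]\log q\ge(\lambda-d)\log q$ bits, and $H(M)\le\lambda\log(e\Gamma)+d$.
Theorem \ref{thm:block} gives the bound.

For the upper bound, set $K:=\lceil1/s\rceil\ge2$.
Let $W_x$ be the output law of a word $x$ of length $K$.
For any law $Q$, we have $K\Ccl\le I_K\le\max_xD(W_x\|Q)$.
Under $Q$, draw a length $m$ as $M$.
If $m\le1$, take a uniform word of that length.
If $m\ge2$, take with equal probabilities a uniform word, or a uniform word among those in which some symbol occurs twice.
There are at most $\binom m2q^{m-1}$ of the latter. Hence
$$-\log Q(y\mid m)\le1+m\log q+\binom m2-\bm1[y\text{ has a repeated symbol}]\log q.$$

Let $\pi$ be the empirical law of the symbols of $x$, and set $\kappa:=\sum_a\pi(a)^2\ge1/K$.
Since $\binom Km\ge(K/m)^m$, we have $W_x(y\mid m)\le m^m\prod_i\pi(y_i)$.
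Moreover, $\E\sum_i\log\pi(Y_i)=-\lambda H(\pi)\le\lambda\log\kappa$ and $\E[M\log M]\le\lambda^2$.
We also have $\Pr[M\ge2]\ge\frac12(1-1/K)^{K-1}\ge1/6$.
Given $M\ge2$, two random survivors are equal with probability $(K\kappa-1)/(K-1)\ge\kappa-1/K$.
Therefore
$$D(W_x\|Q)\le\lambda\log q+1+\tfrac32\lambda^2+\lambda\log\kappa-\tfrac16(\kappa-1/K)\log q.$$
Set $t:=\kappa\Gamma$. Since $\Gamma\le\min\{K,\log q\}$, we have $(\kappa-1/K)\log q\ge t-1$.
Using $1\le\lambda<2$ and $\log t-t/12\le3$, we obtain
$$D(W_x\|Q)\le\lambda\bigl(\log q-\log\Gamma+\tfrac76+3+3\bigr).\qedhere$$
\end{proof}

Lemmas \ref{lem:repeat} and \ref{lem:classicalsize}, together with $\Cen\le s\log q$, give the following.

\begin{Theorem}\label{thm:size}
For every $q\ge2$ and $0<p<1$, with $\Gamma=\min\{1/(1-p),\log q\}$,
$$\log\Gamma-11\le\frac{\Cpr-\Ccl}{1-p}\le\frac{\Cen-\Ccl}{1-p}\le\log\Gamma+3.$$
In particular, the gain per received particle is unbounded.
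\end{Theorem}

\section{Entangled States and Product States}\label{sec:ent}
Throughout this section, $q$ is fixed and $p\to0$. Set $a_q:=(q+1)/(2q)$.
The comparison is reduced to the following operator.

\begin{Definition}[Single Deletion Operator, $\Omega$]
For a state $\Psi$ of $n$ particles, set $\Omega(\Psi):=\sum_{i=1}^n\Tr_i\Psi$, where $\Tr_i$ traces out the $i$th particle.
It is an operator of trace $n$ on $(\mathbb{C}^q)^{\otimes(n-1)}$.
\end{Definition}

\begin{Example}
For a string of basis states, the non-zero eigenvalues of $\Omega$ are the run lengths.
For instance, $\eta(\Omega(\ket{001110}\bra{001110}))=2\log2+3\log3$.
\end{Example}

\subsection{Symmetric and Antisymmetric Pairs}
\begin{Lemma}\label{lem:firstorder}
If an ensemble of a fixed length $n$ satisfies $\E\Psi=\tau_n$, then
$$\Cen\ge s\log q-h(p)+\frac pn\,\E\,\eta(\Omega(\Psi))-O(p^2).$$
\end{Lemma}
\begin{proof}
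Given its length, the average output is maximally mixed.
With no deletion the output is pure.
With one deletion it is $\Omega(\Psi)/n$, whose entropy is $\log n-\eta(\Omega(\Psi))/n$.
Hence
$$\chi(\Psi)=sn\log q-np\log n+p\,\E\,\eta(\Omega(\Psi))+O(p^2).$$
Also, $H(M_n)=nh(p)-\E\log\binom n{M_n}=nh(p)-np\log n+O(p^2)$.
Apply Theorem \ref{thm:block}.
\end{proof}

\begin{Definition}[Pair Ensemble]
A random pair is the symmetric state $\ket u\ket u$ with probability $a_q$, and the antisymmetric state $(\ket v\ket{v'}-\ket{v'}\ket v)/\sqrt2$ otherwise.
Here $(v,v')$ is a Haar random orthonormal pair.
For $q\ge3$, $u$ is Haar random.
For $q=2$, $u$ is uniform on four states whose Bloch vectors form a regular tetrahedron; distinct ones have squared overlap $1/3$.
The pair ensemble of length $2N$ is the tensor product of $N$ independent random pairs.
\end{Definition}

The two kinds of pairs average to the maximally mixed states of the symmetric and the antisymmetric subspaces.
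Hence the pair ensemble has average $\tau_{2N}$.

\begin{Lemma}\label{lem:increment}
If $A\ge A'\ge0$ and $B\ge0$, then $\eta(A+B)-\eta(A)\ge\eta(A'+B)-\eta(A')$.
\end{Lemma}
\begin{proof}
By continuity, assume $A'>0$.
The left side is $\int_0^1\Tr\bigl(B(\log(A+tB)+\log e)\bigr)dt$, and the logarithm is operator monotone.
\end{proof}

\begin{Lemma}\label{lem:pairs}
Set $g_2:=1.519$, and $g_q:=a_q+a_q^2(\log e)/q$ for $q\ge3$. Then
$$\Cen\ge s\log q-h(p)+g_qp-o(p).$$
\end{Lemma}
\begin{proof}
Let $\Psi$ be the pair ensemble.
Write $\Omega(\Psi)=\sum_{k=1}^N\Omega_k$, where $\Omega_k$ collects the two deletions in the $k$th pair.
If this pair is symmetric, $\Omega_k$ is twice a projection of rank one.
If it is antisymmetric, $\Omega_k$ is a projection of rank two.
Set
$$\iota_k:=\eta(\Omega_1+\dots+\Omega_k)-\eta(\Omega_1+\dots+\Omega_{k-1}).$$
By Lemma \ref{lem:increment}, $\iota_k\ge\eta(\Omega_k)$, which is $2$ or $0$ in the two cases.
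By Lemma \ref{lem:firstorder} with $N$ arbitrarily large, it is enough to show $\E\iota_k\ge2g_q$ for $k\ge3$.

For projections $P,Q$ of rank one with $\Tr(PQ)=x$, set $J(c,d,x):=\eta(cP+dQ)-\eta(c)$.
The non-zero eigenvalues of $cP+dQ$ are among
$$\frac{c+d}2\pm\sqrt{\frac{(c-d)^2}{4}+cdx}.$$
If the pairs $k-1$ and $k$ are $\ket{uu}$ and $\ket{u'u'}$, their deletions leave $\ket{uu'u'}$ and $\ket{uuu'}$.
Lemma \ref{lem:increment} with $A'=\Omega_{k-1}$ gives, for $x=|\braket{u|u'}|^2$,
$$\iota_k\ge J(2,2,x)=2+2\eta(1+\sqrt x)+2\eta(1-\sqrt x)\ge2+2x\log e.$$
Since $\E x=1/q$, this proves the claim for $q\ge3$.

Let $q=2$, and let $\ket{\rm a}$ be the antisymmetric state.
If the pairs $k-2$ and $k-1$ are the same symmetric state, then $\Omega_{k-2}=\Omega_{k-1}$, and we take $A'=2\Omega_{k-1}$.
Otherwise we take $A'=\Omega_{k-1}$.
The projection of $\ket u\ket{\rm a}$ onto $\ket{uu}\otimes\mathbb{C}^2$ has squared norm $1/2$.
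The remaining direction of that subspace contributes $\eta(1)=0$.
The same holds in the reverse order.
The subspaces $\mathbb{C}^2\otimes\ket{\rm a}$ and $\ket{\rm a}\otimes\mathbb{C}^2$ have two principal angles, both with squared cosine $1/4$.
Thus we have the following lower bounds on the conditional mean of $\iota_k$.
\begin{itemize}
\item The pair $k-1$ is symmetric and differs from the pair $k-2$ (probability $39/64$):
$$\tfrac3{16}J(2,2,1)+\tfrac9{16}J(2,2,\tfrac13)+\tfrac14J(2,1,\tfrac12).$$
\item The two pairs are the same symmetric state (probability $9/64$):
$$\tfrac3{16}J(4,2,1)+\tfrac9{16}J(4,2,\tfrac13)+\tfrac14J(4,1,\tfrac12).$$
\item The pair $k-1$ is antisymmetric (probability $1/4$):
$$\tfrac34J(1,2,\tfrac12)+\tfrac14\cdot2J(1,1,\tfrac14).$$
\end{itemize}
The eigenvalue formula gives
\begin{align*}
J(2,2,1)&=6,& J(2,2,\tfrac13)&>3.023,& J(2,1,\tfrac12)&>1.104,\\
J(4,2,1)&>7.509,& J(4,2,\tfrac13)&>3.418,& J(4,1,\tfrac12)&>1.466,\\
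J(1,2,\tfrac12)&>3.104,& 2J(1,1,\tfrac14)&>0.754.
\end{align*}
Hence $\E\iota_k>\frac{39}{64}\cdot3.101+\frac9{64}\cdot3.697+\frac14\cdot2.516>3.038=2g_2$.
\end{proof}

\subsection{Single Deletions of Product States}
\begin{Definition}[$\theta$, $\Delta_j$, $\gamma_q$]
Set $\theta:=2-\log e=0.5573\ldots$ and $\Delta_j:=\eta(j+1)-2\eta(j)+\eta(j-1)$ for $j\ge1$. Define
$$\gamma_q:=\frac2q+\frac\theta{q^2}+(\Delta_2-\theta)\frac{a_q}q+\sum_{m\ge2}\frac{\Delta_{2m-1}+a_q\Delta_{2m}}{q^m}.$$
\end{Definition}

The sequence $\Delta_j$ is positive and decreasing.
We have $\Delta_1=2$ and $\Delta_2>\theta$.
The values $\Delta_2,\dots,\Delta_7$ are less than
\begin{equation}\label{eq:delta}
0.7549,\quad0.4903,\quad0.3646,\quad0.2906,\quad0.2416,\quad0.2069,
\end{equation}
respectively.

\begin{Lemma}\label{lem:gram}
Let $\ket\psi=\ket{\psi_1}\otimes\dots\otimes\ket{\psi_r}$ and $x_k:=|\braket{\psi_k|\psi_{k+1}}|^2$. Then
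$$\eta(\Omega(\psi))\le\sum_{j=1}^{r-1}\Delta_j\sum_{k=1}^{r-j}x_kx_{k+1}\cdots x_{k+j-1}-\theta\sum_{k=1}^{r-1}x_k(1-x_k).$$
\end{Lemma}
\begin{proof}
Let $\ket{v_i}$ be $\ket\psi$ with the $i$th factor omitted, so that $\Omega(\psi)=\sum_i\ket{v_i}\bra{v_i}$.
After a choice of phases, the Gram matrix $G$ of these vectors has entries
\begin{equation}\label{eq:gram}
G_{ij}=G_{ji}=\sqrt{x_i\cdots x_{j-1}}\qquad(i\le j).
\end{equation}
We have $\eta(\Omega(\psi))=\eta(G)$.
Every point of $[0,1]^{r-1}$ arises from a product state, so $G$ is positive semidefinite on the whole cube.

Fix all variables except $x:=x_k$, and write $G=G_x$.
The matrix $G_0$ is block diagonal, with a block $L$ on the indices up to $k$ and a block $L'$ on the others.
The off-diagonal block of $G_x$ is $\sqrt x\,(Le_k)(L'e_{k+1})^T$.
By the Schur complement formula, for $t>0$,
$$\frac{\det(G_x+t)}{\det(G_0+t)}=1-x\,\alpha(t),\qquad
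\alpha(t):=\Bigl(\frac{L^2}{L+t}\Bigr)_{k,k}\Bigl(\frac{L'^2}{L'+t}\Bigr)_{k+1,k+1}.$$
The diagonal entries of $L$ and $L'$ are $1$, and $y^2/(y+t)$ is convex in $y\ge0$ and less than $y$ for $y>0$.
Hence $(1+t)^{-2}\le\alpha(t)<1$.
Since $G_x$ and $G_0$ have the same trace, integration over $t$ gives
$$f(x):=\eta(G_x)-\eta(G_0)=-\int_0^\infty\log(1-x\alpha(t))\,dt
=\log e\sum_{m\ge1}\frac{x^m}m\int_0^\infty\alpha(t)^mdt.$$
We use $x-x^m\ge x(1-x)$ for $m\ge2$, and $\sum_{m\ge1}\frac1{m(2m-1)}=2\ln2$. Then
$$xf(1)-f(x)\ge x(1-x)\log e\sum_{m\ge2}\frac1{m(2m-1)}=\theta x(1-x).$$
In other words, $\eta(G_x)\le x\eta(G_1)+(1-x)\eta(G_0)-\theta x(1-x)$.

Apply this to each variable in turn.
Then $\eta(G)+\theta\sum_kx_k(1-x_k)$ is at most the mean of $\eta(G)$ when the $x_k$ are replaced by independent bits with means $x_k$.
For bits, $G$ is a direct sum of all-one matrices.
A block of size $\ell$ contributes $\eta(\ell)=\sum_{j=1}^{\ell-1}(\ell-j)\Delta_j$, and it contains $\ell-j$ windows of $j$ consecutive bits equal to $1$.
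Taking the mean gives the claim.
\end{proof}

The products in Lemma \ref{lem:gram} are not linear in $\psi$.
The next lemma replaces them by linear functions, whose means depend only on the average state.

\begin{Lemma}\label{lem:linear}
Let $\psi$ be a product ensemble of length $r$, and set $\epsilon:=\|\E\psi-\tau_r\|_1$.
With $\ket{v_r}$ as above, set $u(\psi):=\bra{v_r}\Omega(\psi)\ket{v_r}$. Then
$$\E\,\eta(\Omega(\psi))\le r\gamma_q+O(r^2\epsilon),\qquad\E\,u(\psi)\le3+r\epsilon.$$
\end{Lemma}
\begin{proof}
Set
\begin{align*}
t_k&:=\mathrm{Re}\,\braket{\psi_k|\psi_{k+1}}\braket{\psi_{k+1}|\psi_{k+2}}\braket{\psi_{k+2}|\psi_k},\\
y_k&:=\tfrac12x_k(1-x_k)+\tfrac12x_{k+1}(1-x_{k+1}),\\
z_k&:=\tfrac12t_k+\tfrac14(x_k+x_{k+1}).
\end{align*}
The number $\braket{\psi_{k+2}|\psi_k}$ differs from $\braket{\psi_{k+2}|\psi_{k+1}}\braket{\psi_{k+1}|\psi_k}$ by at most $\sqrt{(1-x_k)(1-x_{k+1})}$.
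Hence $x_kx_{k+1}\le t_k+y_k$.
Averaging this with $x_kx_{k+1}\le(x_k^2+x_{k+1}^2)/2$, we also have $x_kx_{k+1}\le z_k$.
Therefore
$$x_k\cdots x_{k+j-1}\le w_{k,j}:=
\begin{cases}
x_kx_{k+2}\cdots x_{k+j-1}&j\text{ odd},\\
z_k\,x_{k+3}x_{k+5}\cdots x_{k+j-1}&j\text{ even},
\end{cases}$$
where $w_{k,1}=x_k$ and $w_{k,2}=z_k$.
For $j=2$ we use instead
$$\Delta_2x_kx_{k+1}\le\theta(t_k+y_k)+(\Delta_2-\theta)z_k.$$
The terms $\theta y_k$ are absorbed by the negative sum in Lemma \ref{lem:gram}. Thus
$$\eta(\Omega(\psi))\le2\sum_kx_k+\sum_k\bigl(\theta t_k+(\Delta_2-\theta)z_k\bigr)+\sum_{j\ge3}\Delta_j\sum_kw_{k,j}.$$
By (\ref{eq:gram}), we also have $u(\psi)=\sum_iG_{ir}^2\le1+\sum_{j=1}^{r-1}w_{r-j,j}$.

The number $x_k$ is the expectation in $\psi$ of a swap, and $t_k$ is that of the Hermitian part of a cyclic permutation of three particles.
The factors of $w_{k,j}$ involve disjoint sets of particles.
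Hence each of $x_k,t_k,z_k,w_{k,j}$ has the form $\Tr(O\psi)$ with a fixed operator $O$ of norm at most $1$.
In the state $\tau_r$, the operators for $x_k$, $t_k$, $z_k$, $w_{k,2m-1}$, and $w_{k,2m}$ have expectations
$$1/q,\quad1/q^2,\quad a_q/q,\quad q^{-m},\quad a_qq^{-m}.$$
Each mean over the ensemble differs from this value by at most $\epsilon$.
Summing gives both bounds.
\end{proof}

\subsection{Separation of the Capacities}
\begin{Lemma}\label{lem:productupper}
$\Cpr\le s\log q-h(p)+\gamma_qp+o(p)$.
\end{Lemma}
\begin{proof}
Set $r:=\lceil\log^2(1/p)\rceil$.
Let $\Psi$ be a product ensemble of length $n\ge r$.
By (\ref{eq:converse}), it is enough to bound $\chi(\Psi)$, and we may assume $\chi(\Psi)\ge n(s\log q-h(p))$.
Let $\psi^{(1)},\dots,\psi^{(N)}$ be the first $N:=\lfloor n/r\rfloor$ blocks of length $r$.
Set $\epsilon_b:=\|\E\psi^{(b)}-\tau_r\|_1$.
All estimates below are uniform in $n$ and $\Psi$.

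\emph{The blocks are almost maximally mixed on average.}
Reveal the set $A$ of survivors to the receiver.
A block survives entirely with probability $s^r$.
By data processing and subadditivity,
$$\chi(\Psi)\le\E_AS\bigl((\E\Psi)_A\bigr)\le sn\log q-s^r\sum_bD(\E\psi^{(b)}\|\tau_r).$$
Pinsker's inequality gives
\begin{equation}\label{eq:mixed}
\frac1N\sum_b\epsilon_b=O\bigl(\sqrt{rh(p)}\bigr)=o(1/r).
\end{equation}

\emph{The output entropy.}
Fix a value of $\Psi$.
Given the deletion pattern, the output $B$ is pure.
Hence $S(\Ch_n(\Psi))$ is the mutual information between the pattern and $B$.
Let $E_b$ be the pattern in the block $b$.
By the chain rule,
$$S(\Ch_n(\Psi))\ge\sum_bI(E_b;B\mid E_1,\dots,E_{b-1}).$$
Given $E_1,\dots,E_{b-1}$, discard the survivors of the earlier blocks and keep only the next $r-1$ particles.
If fewer remain, replace them by a fixed state.
Write $\Omega$, $v_i$, and $u$ for the objects associated with $\psi^{(b)}$.
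The kept state is $v_r$ if the block has no deletion, and $v_i$ if its only deletion is at $i$.
The other patterns have probability at most $r^2p^2$.
Thus the average kept state is within $O(r^2p^2)$, in trace norm, of
$$\omega:=(1-rp)\ket{v_r}\bra{v_r}+p\,\Omega .$$
By data processing and Fannes' inequality, the $b$th term of the sum is at least $S(\omega)-O(r^3p^2)$.

Work on the range of $\Omega$, which contains $\ket{v_r}$. By Jensen's inequality,
\begin{align*}
\eta(\omega)-\eta(p\Omega)&=\int_0^{1-rp}\Bigl(\bra{v_r}\log\bigl(p\Omega+t\ket{v_r}\bra{v_r}\bigr)\ket{v_r}+\log e\Bigr)dt\\
&\le\int_0^{1-rp}\bigl(\log(pu+t)+\log e\bigr)dt=\eta(1-(r-u)p)-\eta(pu).
\end{align*}
We have $1\le u\le r$, $\eta(p\Omega)=p\eta(\Omega)+rp\log p$, and $-\eta(1-y)\ge(y-y^2)\log e$ for $0\le y<1$.
Therefore
$$S(\omega)\ge(r-u)\,p\log(e/p)-p\,\eta(\Omega)-2r^2p^2.$$

Take the mean over $\Psi$ and sum over the blocks.
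By Lemma \ref{lem:linear}, (\ref{eq:mixed}), and $\log(1/p)=o(r)$,
$$\E S(\Ch_n(\Psi))\ge Nr\bigl(p\log(e/p)-\gamma_qp-o(p)\bigr).$$
Finally, $S(\E\Ch_n(\Psi))\le H(M_n)+sn\log q$ and $h(p)\le p\log(e/p)$.
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{Theorem}\label{thm:ent}
For every $q\ge2$,
$$\liminf_{p\to0}\frac{\Cen-\Cpr}p\ge g_q-\gamma_q>0.$$
Hence $\Ccl<\Cpr<\Cen$ holds for all sufficiently small $p>0$.
\end{Theorem}
\begin{proof}
The first inequality follows from Lemmas \ref{lem:pairs} and \ref{lem:productupper}.
Using (\ref{eq:delta}) and $\Delta_j\le\Delta_7$ for $j\ge7$, we obtain the following values.
$$\begin{array}{c|cccc}
q&2&3&4&5\\\hline
\text{upper bound on }\gamma_q&1.509&0.878&0.620&0.479\\
\text{lower bound on }g_q&1.519&0.880&0.765&0.703
\end{array}$$
For $q>5$, we have $\gamma_q\le\gamma_5<1/2<g_q$.
The inequality $\Ccl<\Cpr$ is Theorem \ref{thm:strict}.
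\end{proof}

\begin{Example}[Qubits]
Write each capacity as $1-p-h(p)+c(p)\,p$.
For classical bits, $c(p)$ tends to $\sum_{\ell\ge1}2^{-\ell-1}\ell\log\ell=1.288\ldots$ \cite{kanoria}.
For small $p$, product states satisfy $c(p)\le1.509+o(1)$, and entangled states satisfy $c(p)\ge1.519-o(1)$.
\end{Example}

\section{Concluding Remarks}
This paper compared three kinds of codewords for the deletion channel and obtained the following.
\begin{itemize}
\item An ensemble of length $n$ gives codes of rate $(\chi-H(M_n))/n$, without any markers.
\item Product states exceed the classical capacity for every alphabet size and every deletion probability.
\item The gain per received particle was determined up to an absolute constant, and it is unbounded.
\item For small deletion probability, entanglement within adjacent pairs exceeds all product-state codes, in every dimension.
\end{itemize}

The following problems remain open.
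\begin{enumerate}
\item[Q1:] Does $\Cpr<\Cen$ hold for every $0<p<1$?

Our upper bound for product states uses that most deletions are isolated.

\item[Q2:] How large is $\Cpr/\Ccl$ for qubits as $p\to1$?

The proof of Theorem \ref{thm:strict} uses the ergodic theorem and gives no explicit gap.
Theorem \ref{thm:size} gives one only for very large alphabets.

\item[Q3:] Do product states improve on classical symbols at the first order in $p$?

For qubits, the possible improvement of the coefficient is from $1.288\ldots$ to at most $1.509$.

\item[Q4:] Can a rate above $\Ccl$ be achieved with efficient encoding and decoding?

The decoder of Theorem \ref{thm:block} is a joint measurement that tests exponentially many placements of the block boundaries.
\end{enumerate}

\end{document}
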